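\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm,braket}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\dd}{\mathrm d}

\begin{document}

\title{Exact error channels of photon-heralded quantum operations\\
between non-interacting quantum emitters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Zero-Photon-Generation (ZPG) equation for non-interacting
single-photon emitters to all orders in the noise. The solution is an expansion
in the detection events that involve two emitters, and it terminates. Its terms
are paths and cycles of emitters, which obey one quadratic recursion. The
emitters may differ from each other, have non-Markovian baths, and emit time
bins that are mixed by delay lines. This replaces the perturbative process
matrices of Karimi \emph{et al.} by exact ones. We derive closed forms for the
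Pauli channel of the repeat-until-success $\mathsf{CZ}$ gate, including all
repetitions, and an $O(M^3)$ recursion for each eigenvalue of its $M$-qubit
generalization. For arbitrarily driven emitters, we show that the Pauli error
weights of heralded Clifford gates can be estimated in time polynomial in the
number of emitters and the inverse success probability, with an accuracy
proportional to the noise strength.
\end{abstract}

\maketitle

\section{Introduction}

Distant spin qubits can be entangled by interfering their photons and counting
them \cite{cabrillo,barrett,lim}. Architectures built on this idea \cite{spoqc}
are assessed with qubit-level noise models, usually lists of Pauli error
weights. These weights have to be derived from the open-system dynamics of the
emitters, conditioned on the detection pattern.

The Zero-Photon-Generation (ZPG) framework describes this conditional dynamics
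\cite{wein20,wein24}. It has been solved analytically for restricted error
models, and numerically in the joint Hilbert space of the emitters. Karimi,
Mister, Simon, and Wein \cite{karimi} recently developed a perturbation theory
for it. They solve the noiseless problem for equal decay rates and express the
$k$-th order in the noise as a $k$-fold integral. This gives Pauli error weights
to leading order, and low-order series for the repeat-until-success (RUS)
$\mathsf{CZ}$ gate. Their numerical cost is cubic in the joint dimension, and so
exponential in the number of emitters. They leave open the treatment of
non-Markovian noise and of interferometers that mix time bins.

In this work, we keep the noise exactly and expand in a different quantity: the
detection events that act on the ket of one emitter and the bra of another. An
emitter that is not re-excited takes part in at most two such events, so the
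expansion is finite. We solve it by a quadratic recursion, which contains only
matrix inverses in the long-time limit. The solution covers local non-Markovian
baths and time-bin mixing. For emitters that are re-excited during detection, we
give a randomized algorithm that runs in polynomial time and is also valid to
all orders.

Several ingredients have precedents. Cycle decompositions are standard for the
detection probabilities of partially distinguishable photons
\cite{shchesnovich,tichy}. Here the cycles are superoperators on the emitters,
and the new step is the recursion that performs their time integrals. Treating
successive delay periods as copies of one system is due to Grimsmo
\cite{grimsmo}. Our randomized algorithm uses the Husimi-sampling estimator of
Lim and Oh \cite{limoh}, which generalizes Gurvits' algorithm \cite{gurvits} to
products of single-mode states. Senellart and Emeriau \cite{senellart} have
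extended such additive estimation to matrix-product states with one photon per
site, as produced by emitters. We do not claim the sampling step as new. We add
the reduction from heralded gate errors, a continuous-time error bound for
driven emitters, and an accuracy that scales with the noise.

Section~\ref{sec:method} states the exact solution and the algorithms.
Section~\ref{sec:app} applies the solution to the RUS gate and its $M$-qubit
generalization, and Sec.~\ref{sec:out} concludes. The proofs are in the
appendices.

\section{Method}\label{sec:method}

We consider $M$ emitters and $N$ photon-number-resolving detectors. A detection
pattern is a vector $\mathbf m\in\mathbb N^N$, and
$\mathbf z^{\mathbf m}=\prod_j z_j^{m_j}$. Superoperators are written in
calligraphic font, and
$\mathcal D(L)[\bullet]=L\bullet L^\dagger-\frac12\{L^\dagger L,\bullet\}$.

\subsection{Photon-counted light--matter interaction}

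Emitter $a$ has a Lindbladian $\mathcal L_a(t)$, which includes its noise and
its emission terms $\mathcal D(\sigma_i)$, $i\in I_a$. We absorb the decay rates
into the lowering operators $\sigma_i$. The interferometer is a matrix $U$ with
$U^\dagger U\le\mathbb I$, so that loss is included, and detector $j$ applies
$D_j=\sum_iU_{ji}\sigma_i$.

Let $\mathcal P_{\mathbf m}$ be the map conditioned on counting $\mathbf m$
during $[0,T]$. The generating map
$\mathcal P(\mathbf z)=\sum_{\mathbf m}\mathbf z^{\mathbf m}\mathcal P_{\mathbf m}$
is the propagator of
$\sum_a\mathcal L_a+\sum_j(z_j-1)D_j\bullet D_j^\dagger$ \cite{wein24}. We write
this generator as
\begin{align}\label{eq:split}
\sum_a\mathcal A_a+\sum_{a\ne b}\mathcal J_{ab},\qquad
\mathcal J_{ab}[\bullet]=\sum_{i\in I_a,\,i'\in I_b}W_{i'i}\,
\sigma_i\bullet\sigma_{i'}^\dagger,\qquad
\mathcal A_a=\mathcal L_a+\mathcal J_{aa},
\end{align}
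where $W=U^\dagger\,\mathrm{diag}(z_j-1)\,U$. All of the noise is in the
single-emitter generators $\mathcal A_a$. The \emph{cross jump}
$\mathcal J_{ab}$ lowers the ket of emitter $a$ and the bra of emitter $b$, and
we draw it as an edge $a\to b$.

\paragraph*{Assumption.} Each emitter space is the direct sum of a ground space
$\mathsf G_a$ and an excited space $\mathsf E_a$. The Hamiltonian preserves both
spaces. Each collapse operator either preserves both, or maps $\mathsf E_a$ into
$\mathsf G_a$ and annihilates $\mathsf G_a$. The $\sigma_i$ are of the second
kind.

In other words, the emitters are not re-excited during detection. The assumption
allows unequal decay rates, detunings, magnetic fields, nonradiative decay, and
ground- and excited-state noise of any strength. A phonon or nuclear bath can be
included in $\mathsf G_a$ and $\mathsf E_a$, so the noise on the qubit need not
be Markovian.

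\subsection{Exact evolutions}\label{sec:exact}

Let $w=(a_1,\dots,a_k)$ be a sequence of distinct emitters. We write
$w_{\le l}=(a_1,\dots,a_l)$ and $w_{>l}=(a_{l+1},\dots,a_k)$, and we write
$w^{(l)}=(a_{l+1},\dots,a_k,a_1,\dots,a_l)$ for a rotation of $w$. Let
$\mathcal U_w(s,t)$ be the propagator of $\mathcal A_w=\sum_{a\in w}\mathcal A_a$
from $t$ to $s$. For a single emitter set $\mathcal F_w(t)=\mathcal U_w(T,t)$.
For $k\ge2$, define the \emph{path} and \emph{cycle} maps
\begin{align}
\mathcal F_w(t)&=\sum_{l=1}^{k-1}\int_t^T
\big[\mathcal F_{w_{\le l}}(s)\otimes\mathcal F_{w_{>l}}(s)\big]\,
\mathcal J_{a_la_{l+1}}\,\mathcal U_w(s,t)\,\dd s,\label{eq:path}\\
\mathcal C_w&=\sum_{l=1}^{k}\int_0^T\mathcal F_{w^{(l)}}(s)\,
\mathcal J_{a_la_{l+1}}\,\mathcal U_w(s,0)\,\dd s,\label{eq:cycle}
\end{align}
with $a_{k+1}=a_1$.

\medskip\noindent\textbf{Result 1.} \emph{Under the assumption above,}
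\begin{align}\label{eq:main}
\mathcal P(\mathbf z)=\sum_g\
\bigotimes_{\text{paths }w\text{ of }g}\mathcal F_w(0)\ \otimes
\bigotimes_{\text{cycles }w\text{ of }g}\mathcal C_w .
\end{align}
\emph{The sum runs over the directed graphs $g$ on the $M$ emitters that are
disjoint unions of directed paths and directed cycles. An isolated emitter
counts as a path, and a cycle has at least two emitters.}

\medskip
The proof is in Appendix~\ref{app:exact}. Equation~\eqref{eq:main} has no
remainder. It is a polynomial of degree at most $M$ in $\mathbf z$, and its
coefficients are the maps $\mathcal P_{\mathbf m}$. For finite-dimensional
emitters with constant generators, every integrand is a sum of polynomials times
exponentials, so every integral is elementary.

The recursion has a simple meaning. The earliest click on a cycle opens it into
a path. The earliest click on a path cuts it into two shorter paths, which then
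evolve independently.

\subsection{Long-time evolutions}

The operators on an emitter split into blocks $gg$, $ge$, $eg$, and $ee$, where
the first letter refers to the ket. The generator $\mathcal A_a$ preserves the
first three blocks and maps $ee$ into $ee\oplus gg$. We denote its diagonal
blocks by $\mathcal A_a^{ee}$, $\mathcal A_a^{eg}$, and so on.

\medskip\noindent\textbf{Result 2.} \emph{Let the emitters be finite dimensional
with constant generators. Suppose that $\mathcal A_a^{gg}=0$ and that the
eigenvalues of the other diagonal blocks have negative real parts. As
$T\to\infty$, Eq.~\eqref{eq:main} holds with
$\mathcal F_{(a)}=\lim_{t\to\infty}e^{t\mathcal A_a}$ and, for $k\ge2$,}
\begin{align}
\mathcal F_w&=\sum_{l=1}^{k-1}
\big[\mathcal F_{w_{\le l}}\otimes\mathcal F_{w_{>l}}\big]\,
\mathcal J_{a_la_{l+1}}
\Big(-\mathcal A^{eg}_{a_1}-\sum_{r=2}^{k-1}\mathcal A^{ee}_{a_r}
-\mathcal A^{ge}_{a_k}\Big)^{-1},\label{eq:pathinf}\\
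\mathcal C_w&=\sum_{l=1}^{k}\mathcal F_{w^{(l)}}\,\mathcal J_{a_la_{l+1}}
\Big(-\sum_{r=1}^k\mathcal A^{ee}_{a_r}\Big)^{-1}.\label{eq:cycleinf}
\end{align}
\emph{Each inverse is taken on the indicated product of blocks and is zero on
all other blocks.}

\medskip
The proof is in Appendix~\ref{app:long}. In this limit, every entry of
$\mathcal P_{\mathbf m}$ is an explicit rational function of the entries of the
generators.

\subsection{Time-bin evolutions}\label{sec:fold}

Suppose that the protocol consists of periods of length $\tau$. Each period
begins with an arbitrary instantaneous operation on each emitter, such as an
excitation pulse, and then satisfies our assumption. The interferometer may
contain delays that are multiples of $\tau$.

We regard each period of each emitter as a separate emitter, and each period of
each detector as a separate detector. This \emph{folded} system has no delays,
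so Result~1 gives its conditional maps $\mathcal P^{\rm fold}_{\mathbf m}$. The
physical map is obtained by contracting the output of each copy with the input
of the next. For one emitter and two periods,
\begin{align}\label{eq:fold}
\mathcal P_{\mathbf m}[\rho]=\sum_{x,y}\Tr_1\Big\{(\ket y\!\bra x\otimes\mathbb I)\,
\mathcal P^{\rm fold}_{\mathbf m}\big[\rho\otimes\ket x\!\bra y\big]\Big\},
\end{align}
where $x$ and $y$ run over a basis of the emitter. In general there is one such
contraction for each emitter and each boundary between periods
(Appendix~\ref{app:fold}). This solves the time-bin mixing problem raised in
Ref.~\cite{karimi}.

\subsection{Pauli error weights}\label{sec:pauli}

Consider a gate on $n$ qubits, each stored in a different emitter, with a set
$A$ of accepted patterns. Let $G_{\mathbf m}$ be the target gate for pattern
$\mathbf m$, and let $\ket{\phi^+}$ be maximally entangled between the qubits
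and a reference. The weight of the Pauli error $P$ is $\chi_{P,P}=q_P/p_A$,
where $p_A$ is the success probability for this input and
\begin{align}\label{eq:q}
q_P=\sum_{\mathbf m\in A}\bra{\phi_{P,\mathbf m}}
(\mathcal I\otimes\mathcal P_{\mathbf m})\big[\ket{\phi^+}\!\bra{\phi^+}\big]
\ket{\phi_{P,\mathbf m}},\qquad
\ket{\phi_{P,\mathbf m}}=(\mathbb I\otimes G_{\mathbf m}P)\ket{\phi^+}.
\end{align}
The entanglement fidelity is $\chi_{\mathbb I,\mathbb I}$. Inserting
Eq.~\eqref{eq:main} gives all of these quantities exactly.

\paragraph*{Computational advantages.} Let each emitter have dimension at most
$d$. Direct integration of the ZPG equation propagates up to $d^{2M}$ numbers,
and the first-order method of Ref.~\cite{karimi} costs $O(d^{3M})$. For a
product input $\rho$ and a product observable $O$, Result~1 gives
$\Tr(O\,\mathcal P(\mathbf z)[\rho])$ from a closed system of differential
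equations that costs $2^M\,\mathrm{poly}(M,d)$ operations per time step
(Appendix~\ref{app:cost}). The base of the exponential no longer depends on $d$.
It is the base of Ryser's formula for the permanent, which is the noiseless,
spinless case.

With a statistical error allowed, the cost becomes polynomial and the assumption
on re-excitation can be dropped. We then use the following setting.
\begin{enumerate}
\item The emitters are independent and finite dimensional. They have arbitrary
piecewise-constant Lindbladians, including laser drives, and arbitrary
instantaneous pulses. For each emitter, the Hamiltonian and collapse operators
satisfy $\|H\|+\sum_\mu\|L_\mu\|^2\le\Lambda$.
\item The optics is passive and may contain any delays, filters, and losses.
Detector $j$ is described by a positive operator $\Theta_j$ on the single-photon
space, with $\sum_j\Theta_j\le\mathbb I$. Its matrix elements between
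rectangular wave packets can be computed efficiently.
\item The accepted set is $A=\{\mathbf m:B\mathbf m=\mathbf b\}$ for an integer
matrix $B$. The targets are $G_{\mathbf m}=\big(\prod_jQ_j^{m_j}\big)C$, where
$C$ is a Clifford gate and the $Q_j$ are Pauli operators.
\end{enumerate}
Condition 3 holds for any single pattern with a Clifford target. It also holds
for the full success set of the RUS gate, $m_1+m_2=m_3+m_4=1$, with correction
$(ZZ)^{m_2+m_4}$.

\medskip\noindent\textbf{Result 3.} \emph{In this setting, a randomized
classical algorithm performs each of the following tasks with probability at
least $2/3$. Its number of arithmetic operations is polynomial in the size of
the protocol's description, in $\Lambda T$, and in $1/\epsilon$.}
\begin{itemize}
\item[(a)] \emph{Estimate $p_A$ and $q_P$ to within $\epsilon$.}
\item[(b)] \emph{Estimate $q_P$ to within $\epsilon\delta$, where
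$\delta=T\sum_j\gamma_j\|L_j\|^2$, if the errors are single-emitter terms
$\sum_j\gamma_j\mathcal D(L_j)$ and $q_P=0$ in their absence.}
\end{itemize}
\emph{With a further factor $\mathrm{poly}(1/p_A)$, the same accuracies are
reached for $\chi_{P,P}$.}

\medskip
The proof is in Appendix~\ref{app:general}. The cost in (b) does not grow as
$\delta\to0$, so small error weights are resolved on their own scale. The
dependence on $1/p_A$ cannot be removed unless
$\mathsf{NP}\subseteq\mathsf{BPP}$: estimating $\chi_{P,P}$ to within $1/4$ is
$\mathsf{NP}$-hard in general (Appendix~\ref{app:hard}).

\section{Application of the method}\label{sec:app}

\paragraph*{Protocol description.} We use the four-level emitter of
Ref.~\cite{karimi}. Its ground and excited spaces are qubits, and the photon
polarization copies the spin. In the two diagonal polarizations, the lowering
operators from $\mathsf E_a$ to $\mathsf G_a$ are $\sqrt{\Gamma_a/2}\,\mathbb I$
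and $\sqrt{\Gamma_a/2}\,Z$, where $\Gamma_a$ is the decay rate. Call them
$\sigma_a^u$ and $\sigma_a^v$, in either order.

We arrange $M\ge2$ emitters in a ring, as in the cyclic interferometer of
Ref.~\cite{pont}. Beam splitter $a$ has the two outputs
\begin{align}\label{eq:ring}
D_{a,\pm}=\big(\sigma_a^u\pm e^{i\varphi_a}\sigma_{a+1}^v\big)/\sqrt2,\qquad
\sum_a\varphi_a=\pi/2 .
\end{align}
All emitters are excited at $t=0$, and we accept if one photon leaves each beam
splitter. Without noise, this implements $\exp(\pm i\pi\bar Z/4)$ with
$\bar Z=Z^{\otimes M}$, up to a known Pauli operator. For $M=2$, with
$\sigma_1^u,\sigma_2^v\propto\mathbb I$ and $\varphi_1=0$, it is the RUS
$\mathsf{CZ}$ gate \cite{lim} as analyzed in Ref.~\cite{karimi}.

Emitter $a$ has a detuning $\omega_a$ and the noise
$\sum_Qr_{a,Q}\mathcal D(Q)$, where $Q\in\{\mathbb I,X,Y,Z\}$ acts on the
excited space only. The term $Q=\mathbb I$ is optical dephasing. Then
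$\mathcal A_a^{ee}[P]=-(\Gamma_a+\lambda_{a,P})P$ for each Pauli operator $P$,
and $\mathcal A_a^{eg}=-\kappa_a$ is a scalar, with
\begin{align}
\lambda_{a,P}=2\sum_{Q:\,QP=-PQ}r_{a,Q},\qquad
\kappa_a=\tfrac12\Big(\Gamma_a+\sum_Qr_{a,Q}\Big)+i\omega_a .
\end{align}

\paragraph*{Exact analysis.} Take $T\to\infty$. For a Pauli string
$P=\bigotimes_aP_a$, put $R_a=\Gamma_a+\lambda_{a,P_a}$. For each arc
$w=(a,a+1,\dots,b)$ of the ring, Result~2 becomes the scalar recursion
\begin{align}\label{eq:scalar}
f_{(a)}=\Gamma_a,\qquad
f_w=\frac{\sum_lf_{w_{\le l}}f_{w_{>l}}}
{\kappa_a+\kappa_b^*+\sum_{r\in w\setminus\{a,b\}}R_r}.
\end{align}
Define the direct and cyclic weights
\begin{align}\label{eq:nuc}
\nu_P=\prod_a\frac{\Gamma_a}{R_a},\qquad
c_P=\frac{\sum_{l=1}^Mf_{(1,\dots,M)^{(l)}}}{\sum_aR_a}.
\end{align}
We show in Appendix~\ref{app:ring} that the lossless success probability is
$2^{1-M}$ for any noise strength. Averaged over the accepted patterns, the error
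is exactly a Pauli channel $P\mapsto e_PP$ acting before the ideal gate, with
\begin{align}\label{eq:eP}
e_P=\begin{cases}\nu_P,&P\bar Z=\bar ZP,\\
\operatorname{Re}c_P,&P\bar Z=-\bar ZP.\end{cases}
\end{align}
There are $M^2$ arcs, so each eigenvalue takes $O(M^3)$ operations, even if all
the emitters differ. For $M=2$, Eq.~\eqref{eq:eP} holds for each accepted
pattern separately, and
\begin{align}\label{eq:V}
c_P=\frac{(\Gamma_1+\Gamma_2)V}{R_1+R_2},\qquad
V=\frac{2\Gamma_1\Gamma_2}{\Gamma_1+\Gamma_2}
\operatorname{Re}\frac1{\kappa_1+\kappa_2^*}.
\end{align}

\medskip\noindent\textbf{1. Spin relaxation, spin dephasing, and optical
dephasing.} The model of Ref.~\cite{karimi} has two identical emitters with
$\Gamma_a=\gamma$, $r_X=r_Y=\gamma_1/2$, $r_Z=\gamma_2/4$, and
$r_{\mathbb I}=\gamma_3$. With $x_i=\gamma_i/\gamma$, we have
\begin{gather}
V=\frac1{1+x_1+x_2/4+x_3},\qquad
\nu_X=\frac1{1+x_1+x_2/2},\qquad \nu_Z=\frac1{1+2x_1},\nonumber\\
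c_{XI}=\frac{2V}{2+x_1+x_2/2},\qquad c_{XZ}=\frac{2V}{2+3x_1+x_2/2},
\label{eq:params}
\end{gather}
where $\nu_X$ and $\nu_Z$ are single-emitter factors. Table~\ref{tab} lists the
exact Pauli error weights. For optical dephasing alone, it reduces to the known
value $\chi_{ZZ,ZZ}=(1-V)/2$ \cite{spoqc}. The failure pattern $(2000)$ gives
the Pauli channel with eigenvalues $(\nu_P+c_P)/(1+V)$.

\begin{table}[h]
\caption{Exact Pauli error weights of a successful RUS $\mathsf{CZ}$ attempt, in
terms of Eq.~\eqref{eq:params}.}\label{tab}
\begin{tabular}{ll}
\hline\hline
Pauli error & $16\times$ error probability\\ \hline
$II$ & $(1+\nu_Z)^2+4\nu_X^2+4(c_{XI}+c_{XZ})$\\
$ZZ$ & $(1+\nu_Z)^2+4\nu_X^2-4(c_{XI}+c_{XZ})$\\
$IZ,ZI$ & $(1+\nu_Z)^2-4\nu_X^2$\\
$IX,IY,XI,YI$ & $1-\nu_Z^2+2(c_{XI}-c_{XZ})$\\
$XZ,YZ,ZX,ZY$ & $1-\nu_Z^2-2(c_{XI}-c_{XZ})$\\
$XX,XY,YX,YY$ & $(1-\nu_Z)^2$\\ \hline\hline
\end{tabular}
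\end{table}

Expanding these expressions reproduces every coefficient printed in the
second-order table of Ref.~\cite{karimi}. It also gives four mixed terms that
the table does not list (Appendix~\ref{app:series}). The pole of $\nu_Z$ shows
that the perturbation series diverges for $\gamma_1>\gamma/2$, whereas
Table~\ref{tab} holds for all rates.

\medskip\noindent\textbf{2. The complete RUS gate.} Let each photon be detected
with probability $\eta$. We repeat after every two-photon failure, with the
appropriate Pauli correction, and stop at a success or a loss. The gate ends in
success with probability $\eta^2/(2-\eta^2)$. Its error is then the Pauli
channel with eigenvalues
\begin{align}\label{eq:total}
e_P^{\rm tot}=\frac{(2-\eta^2)\,e_P}{2-\eta^2\nu_P}.
\end{align}

\medskip\noindent\textbf{3. Non-Markovian spectral diffusion.} For $M=2$, add
classical frequency fluctuations $\xi_1(t)$ and $\xi_2(t)$. They must be jointly
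stationary, but may have any statistics and any correlation time.
Equations~\eqref{eq:eP}, \eqref{eq:V}, and \eqref{eq:total} and
Table~\ref{tab} remain exact after the following replacement in $V$:
\begin{align}\label{eq:diffusion}
\frac1{\kappa_1+\kappa_2^*}\ \longrightarrow\
\int_0^\infty e^{-(\kappa_1+\kappa_2^*)s}
\Big\langle e^{-i\int_0^s[\xi_1(t)-\xi_2(t)]\dd t}\Big\rangle\,\dd s .
\end{align}

\medskip\noindent\textbf{4. Time-bin encoding.} Let the two spin states emit in
two well-separated time bins, which a delay line overlaps before the RUS
interferometer. Take identical emitters with ideal pulses and optical dephasing
$x=\gamma_3/\gamma$. Folding shows that the only errors are $IZ$, $ZI$, and
$ZZ$, with weights
\begin{align}\label{eq:timebin}
\chi_{IZ,IZ}=\chi_{ZI,ZI}=\frac14\Big[1-\frac1{(1+x)^2}\Big],\qquad
\chi_{ZZ,ZZ}=\frac14\Big[1+\frac1{(1+x)^2}-\frac4{(1+x)(2+x)}\Big].
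\end{align}
The leading entanglement infidelity is $5x/4$, compared with $x/2$ for
polarization encoding. For models of other time-bin errors, see
Ref.~\cite{chan}.

\medskip\noindent\textbf{5. Many emitters.} For $M$ identical emitters with
optical dephasing $x>0$ only, the sole error of the ring gate is $\bar Z$. Its
weight is
\begin{align}\label{eq:bessel}
\chi_{\bar Z,\bar Z}=\frac12\Big[1-\sum_{i=1}^\infty
\Big(\frac{4x}{j_{x-1,i}^2}\Big)^M\Big],
\end{align}
where $j_{x-1,i}$ is the $i$-th positive zero of the Bessel function $J_{x-1}$.
This remains valid for $Mx\gtrsim1$, where the first-order value $Mx/4$ fails.

\section{Summary and outlook}\label{sec:out}

We have solved the conditional dynamics of non-interacting single-photon
emitters without expanding in the noise. The solution covers unequal emitters,
local non-Markovian baths, and time-bin mixing, and it gives exact error
channels for the RUS gate and its $M$-qubit generalization. For driven emitters
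and general passive optics, the Pauli error weights of heralded Clifford gates
can be estimated in time polynomial in the number of emitters and in $1/p_A$.

Two limitations remain. First, the closed form excludes re-excitation other than
by instantaneous pulses, so finite-duration pulses are covered only by Result~3.
Second, our results require independent emitters, apart from shared classical
noise, which can be averaged over afterwards. For errors that couple two
emitters directly, one can still use the expansion of Ref.~\cite{karimi}, now
with Eq.~\eqref{eq:main} as its zero order.

\appendix

\section{Technical details of our approach}

\subsection{Exact solutions}\label{app:exact}

We prove Result~1. The cross jumps are bounded, so the Dyson series of
Eq.~\eqref{eq:split} around $\sum_a\mathcal A_a$ converges:
\begin{align}\label{eq:dyson}
\mathcal P(\mathbf z)=\sum_{r\ge0}\sum_{e_1,\dots,e_r}
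\int_{0<t_1<\dots<t_r<T}\mathcal U(T,t_r)\,\mathcal J_{e_r}\cdots
\mathcal U(t_2,t_1)\,\mathcal J_{e_1}\,\mathcal U(t_1,0)\,\dd t_1\cdots\dd t_r .
\end{align}
Here each $e_i$ is an edge, and $\mathcal U$ is the tensor product of the
single-emitter propagators.

\emph{Termination.} Consider the operators on emitter $a$ whose range lies in
$\mathsf G_a$, namely the blocks $gg\oplus ge$. Left multiplication by
$\sigma_i$ maps every operator into this space, and it annihilates the space
itself. The space is invariant under $\mathcal A_a$ by our assumption. It is
also invariant under right multiplication by any operator. Hence a term of
Eq.~\eqref{eq:dyson} vanishes if two of its edges leave the same emitter. By the
adjoint argument, it vanishes if two edges enter the same emitter. The edges of
a surviving term are therefore distinct and form a disjoint union $g$ of paths
and cycles.

\emph{Factorization.} Fix $g$. The sum over all orderings of its edges is an
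integral in which each edge time runs independently over $[0,T]$, with a
time-ordered integrand. Different connected components of $g$ act on different
emitters. The integrand is thus a tensor product over components, each factor
depending on its own times only. The integral is then a tensor product as well.

\emph{Recursion.} For a path $w$, let $\mathcal F_w(t)$ denote this
time-ordered integral taken over $[t,T]$. Split the integration domain according
to the earliest edge $a_l\to a_{l+1}$ and its time $s$. Before $s$, the
evolution is $\mathcal U_w(s,t)$. The remaining edge times run independently
over $[s,T]$, and the remaining edges form the disjoint paths $w_{\le l}$ and
$w_{>l}$. Factorizing again gives Eq.~\eqref{eq:path}. Removing the earliest
edge of a cycle leaves the single path $w^{(l)}$, which gives
Eq.~\eqref{eq:cycle}. This proves Eq.~\eqref{eq:main}.

Every occurrence of $\mathbf z$ accompanies a jump that lowers a ket, so the
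degree in $\mathbf z$ is at most $M$. The argument does not use the dimension of
the emitter spaces, and so it applies when they contain baths.

\subsection{Long-time solutions}\label{app:long}

Under the hypotheses of Result~2, $e^{t\mathcal A_a}$ converges exponentially
fast. Its limit $\mathcal F_{(a)}$ maps into $gg$ and vanishes on $eg$ and $ge$.
Since $\mathcal J_{ab}$ annihilates the $gg$ block of emitter $a$, the norm of
$\mathcal J_{a_la_{l+1}}e^{s\mathcal A_w}$ decays exponentially in $s$.

We use induction on $k$. Assume that all shorter path maps are bounded in $T$
and converge. Assume also that each limit with at least two emitters vanishes
outside the block $eg\otimes ee\otimes\dots\otimes ee\otimes ge$. Dominated
convergence in Eq.~\eqref{eq:path} shows that $\mathcal F_w(t)$ is bounded and
tends to
\begin{align}
\mathcal F_w=\sum_{l=1}^{k-1}
\big[\mathcal F_{w_{\le l}}\otimes\mathcal F_{w_{>l}}\big]
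\int_0^\infty\mathcal J_{a_la_{l+1}}e^{s\mathcal A_w}\,\dd s .
\end{align}
If $l=1$, emitter $a_1$ must be in $gg$ after its ket is lowered, so it was in
$eg$ before. If $l>1$, emitter $a_l$ must be in $ge$ after the jump, so it was
in $ee$. In the same way, $a_{l+1}$ was in $ge$ if $l+1=k$, and in $ee$
otherwise. The blocks of the other emitters are fixed by the induction
hypothesis. Thus each term selects the block
$eg\otimes ee\otimes\dots\otimes ee\otimes ge$ just before the jump.

No other block flows into $ee$, $eg$, or $ge$. We may therefore replace
$\mathcal A_w$ by its diagonal block, and the integral gives
Eq.~\eqref{eq:pathinf}. This completes the induction. For a cycle, the same
reasoning selects $ee$ for every emitter, which gives Eq.~\eqref{eq:cycleinf}.

\subsection{Time-bin solutions}\label{app:fold}

During period $r$, emitter $a$ undergoes a channel $\mathcal E_{a,r}$ from the
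emitter to the emitter and the field emitted in that period. The initial pulse
is part of this channel. The full emission is the composition of the
$\mathcal E_{a,r}$. For any linear maps $\mathcal E_1$ and $\mathcal E_2$,
\begin{align}
\mathcal E_2\big[\mathcal E_1[\rho]\big]
=\sum_{x,y}\bra x\mathcal E_1[\rho]\ket y\otimes
\mathcal E_2\big[\ket x\!\bra y\big],
\end{align}
where the matrix element is taken on the emitter only. The composition is
therefore a contraction of $\bigotimes_r\mathcal E_{a,r}$ over emitter indices.
The optics and the detectors act only on the fields, so they commute with this
contraction.

Now label a photon by its period $r$ and its time $s\in[0,\tau)$ within the
period. A delay by a multiple of $\tau$ changes $r$ and preserves $s$. The
optics thus acts instantaneously in $s$, by a fixed matrix on the mode and
period labels. Measuring the output of $\bigotimes_{a,r}\mathcal E_{a,r}$ is
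then an ordinary ZPG problem for independent emitters. This proves
Eq.~\eqref{eq:fold} and its general form.

\subsection{Cost of exact evaluation}\label{app:cost}

Let $\rho=\bigotimes_a\rho_a$, $O=\bigotimes_aO_a$, and
$\rho_a(t)=\mathcal U_{(a)}(t,0)[\rho_a]$. For $k\ge2$, define a bilinear form
in operators $\mu,\mu'$ on the two end emitters,
\begin{align}
h_w(t)[\mu,\mu']=\Tr\Big\{\Big(\bigotimes_{a\in w}O_a\Big)\,\mathcal F_w(t)
\big[\mu\otimes\rho_{a_2}(t)\otimes\dots\otimes\rho_{a_{k-1}}(t)\otimes\mu'\big]
\Big\}.
\end{align}
For one emitter, let $h_{(a)}(t)[\mu]=\Tr(O_a\,\mathcal U_{(a)}(T,t)[\mu])$.
Differentiating Eq.~\eqref{eq:path} gives $h_w(T)=0$ and
\begin{align}\label{eq:h}
-\partial_th_w[\mu,\mu']={}&h_w[\mathcal A_{a_1}\mu,\mu']
+h_w[\mu,\mathcal A_{a_k}\mu']\nonumber\\
&+\sum_{l=1}^{k-1}\sum_{i\in I_{a_l},\,i'\in I_{a_{l+1}}}W_{i'i}\,
h_{w_{\le l}}[\mu,\sigma_i\rho_{a_l}]\,
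h_{w_{>l}}[\rho_{a_{l+1}}\sigma_{i'}^\dagger,\mu'] .
\end{align}
For $l=1$ the first factor means $h_{(a_1)}[\sigma_i\mu]$, and for $l=k-1$ the
second means $h_{(a_k)}[\mu'\sigma_{i'}^\dagger]$.

Sum Eq.~\eqref{eq:h} over all paths with a given first emitter, last emitter,
and vertex set $S$. This gives a closed system with at most $2^MM^2d^4$
unknowns. Its quadratic term consists of $\mathrm{poly}(M,d)$ subset
convolutions $(f*f')(S)=\sum_{S'\subseteq S}f(S')f'(S\setminus S')$. Such a
convolution can be computed for all $S$ in $O(M^22^M)$ operations
\cite{bjorklund}.

By Eq.~\eqref{eq:cycle}, the total weight of the cycles on $S$ is a time
integral of a linear function of the same unknowns. Let $f(S)$ be the total
weight of the paths and cycles on $S$, with $f(\emptyset)=0$. Then
Eq.~\eqref{eq:main} is $\sum_{r=1}^Mf^{*r}(\{1,\dots,M\})/r!$, which takes at
most $M$ more convolutions.

\section{General treatment of Pauli error weights}\label{app:general}

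We prove Result~3. Attach each reference qubit to its emitter, and dilate all
collapse operators and pulses into bosonic modes, monitored or not. Before the
optics, the total state is then a product $\ket\Psi=\bigotimes_a\ket{\Psi_a}$.
Let $\Pi_{\mathbf m}$ be the measurement operator of pattern $\mathbf m$. Then
\begin{align}
q_P=\bra\Psi\Pi^P\ket\Psi,\qquad
\Pi^P=\sum_{\mathbf m\in A}\ket{\phi_{P,\mathbf m}}\!\bra{\phi_{P,\mathbf m}}
\otimes\Pi_{\mathbf m},\qquad 0\le\Pi^P\le\mathbb I .
\end{align}

\subsection{Reduction to product observables}

Passive optics acts on each photon separately, so
$\sum_{\mathbf m}\mathbf z^{\mathbf m}\Pi_{\mathbf m}=\widehat\Omega_{\mathbf z}$.
Here the hat denotes second quantization, and
$\Omega_{\mathbf z}=\mathbb I+\sum_j(z_j-1)\Theta_j$ acts as the identity on
unmonitored modes. Put $\Theta_0=\mathbb I-\sum_j\Theta_j$ and $z_0=1$. If all
$|z_j|=1$, the Cauchy--Schwarz inequality gives
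$|\bra x\Omega_{\mathbf z}\ket y|\le
\sum_{j\ge0}\|\Theta_j^{1/2}x\|\,\|\Theta_j^{1/2}y\|\le\|x\|\,\|y\|$.
Hence $\|\Omega_{\mathbf z}\|\le1$.

We use two standard averages: the Fourier representation of grouped counts
\cite{seron,wein24} and the stabilizer expansion used in direct fidelity
estimation \cite{flammia}. Let $\bm\vartheta$ be a vector of uniformly random
angles, and let $S$ be a uniformly random $n$-qubit Pauli operator. Then
$1_A(\mathbf m)=\mathbb E\,e^{i\bm\vartheta\cdot(B\mathbf m-\mathbf b)}$ and
$\ket{\phi^+}\!\bra{\phi^+}=\mathbb E\,S^{\mathsf T}\otimes S$. Writing
$PSP=s(P,S)S$ with $s=\pm1$, we obtain
\begin{align}\label{eq:avg}
q_P=\mathbb E\Big[s(P,S)\,e^{-i\bm\vartheta\cdot\mathbf b}
\bra\Psi O\otimes\widehat\Omega_{\mathbf z}\ket\Psi\Big],\qquad
O=S^{\mathsf T}\otimes CSC^\dagger,\quad
z_j=s(Q_j,CSC^\dagger)\,e^{i(B^{\mathsf T}\bm\vartheta)_j}.
\end{align}
Since $C$ is a Clifford gate, $O=\bigotimes_aO_a$ with $\|O_a\|\le1$. It is
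extended by zero outside the qubit subspaces. For $p_A$, we take $O=\mathbb I$
and omit the signs.

\subsection{Time discretization}

Divide $[0,T]$ into steps of length at most $\Delta\le1/\Lambda$, with all
pulses and parameter changes at step boundaries. Consider one emitter during a
step of length $\ell$, and put
$H_{\rm eff}=H-\frac i2\sum_\mu L_\mu^\dagger L_\mu$. The exact emission
isometry $\mathsf W$ has the vacuum component $e^{-iH_{\rm eff}\ell}$. Its
amplitude for a single photon at time $t$ in channel $\mu$ is
$e^{-iH_{\rm eff}(\ell-t)}L_\mu e^{-iH_{\rm eff}t}$ \cite{fischer}.

We replace $\mathsf W$ by the isometry
$\tilde{\mathsf W}=\sum_{\mu\ge0}K_\mu\otimes\ket\mu$, where
\begin{align}
K_0=e^{-iH\ell}\Big(\mathbb I-\ell\sum_\mu L_\mu^\dagger L_\mu\Big)^{1/2},
\qquad K_\mu=\sqrt\ell\,L_\mu .
\end{align}
Here $\ket0$ is the vacuum, and $\ket\mu$ is one photon in the rectangular mode
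of channel $\mu$ in this step. A pulse is represented exactly in the same form,
by its Kraus operators and extra unmonitored modes. Only the zero- and
one-photon components of $\mathsf W$ overlap with $\tilde{\mathsf W}$, so
\begin{align}
\mathsf W^\dagger\tilde{\mathsf W}
=(\mathbb I+iH_{\rm eff}^\dagger\ell)(\mathbb I-iH_{\rm eff}\ell)
+\ell\sum_\mu L_\mu^\dagger L_\mu+O(\Lambda^2\ell^2)
=\mathbb I+O(\Lambda^2\ell^2).
\end{align}

The overlap $\braket{\Psi_a|\tilde\Psi_a}$ is the initial expectation value of
the operator obtained by applying the maps
$Y\mapsto\mathsf W^\dagger(Y\otimes\mathbb I)\tilde{\mathsf W}$ of all steps to
$\mathbb I$. These maps are contractions, and each moves $\mathbb I$ by
$O(\Lambda^2\ell^2)$. Summing over steps and emitters gives
\begin{align}
\|\Psi-\tilde\Psi\|^2\le2\,\big|1-\braket{\Psi|\tilde\Psi}\big|
=O(M\Lambda^2T\Delta).
\end{align}
A sufficiently small $\Delta$ of order $\epsilon^2/(M\Lambda^2T)$ thus changes
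$q_P$ and $p_A$ by at most $\epsilon/2$, for any optics. The state $\tilde\Psi$
occupies polynomially many rectangular modes. In Eq.~\eqref{eq:avg} we may
therefore replace $\Omega_{\mathbf z}$ by its compression $\Omega$ to these
modes, which is again a contraction.

\subsection{Sampling}

We apply the identity of Ref.~\cite{limoh} to vector-valued amplitudes. Let
$\ket\alpha=\exp(\sum_i\alpha_i\hat a_i^\dagger)\ket0$ be an unnormalized
coherent state, and let $\dd G(\alpha)$ be the standard complex Gaussian
measure. Then $\int\ket\alpha\!\bra\alpha\dd G=\mathbb I$ and
$\bra\alpha\widehat\Omega=\bra{\Omega^\dagger\alpha}$. The emitter vector
$\psi(\alpha)=\braket{\alpha|\tilde\Psi}$ is a product
$\bigotimes_a\psi_a(\alpha_a)$. Each factor is computed by applying
$K_0+\sum_\mu\bar\alpha_\mu K_\mu$, step by step, to the initial vector of that
emitter.

Draw $\alpha$ from the probability measure $\|\psi(\alpha)\|^2\dd G$, put
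$\alpha'=\Omega^\dagger\alpha$, and output
\begin{align}
\zeta=\prod_a\frac{\bra{\psi_a(\alpha_a)}O_a\ket{\psi_a(\alpha'_a)}}
{\|\psi_a(\alpha_a)\|^2}.
\end{align}
This estimator satisfies
\begin{align}
\mathbb E\,\zeta&=\int\bra{\psi(\alpha)}O\ket{\psi(\Omega^\dagger\alpha)}\dd G
=\bra{\tilde\Psi}O\otimes\widehat\Omega\ket{\tilde\Psi},\\
\mathbb E\,|\zeta|^2&\le\int\|\psi(\Omega^\dagger\alpha)\|^2\dd G
=\|\widehat\Omega\tilde\Psi\|^2\le1 .
\end{align}

The vector $\alpha$ is a heterodyne record, and it can be drawn one emitter and
one step at a time. Given the current normalized emitter vector $v$, the $r$
variables of the next step have the density
$\|(K_0+\sum_\mu\bar\alpha_\mu K_\mu)v\|^2$ with respect to $\dd G$. This
density is normalized because $\tilde{\mathsf W}$ is an isometry, and the
product of these densities is $\|\psi(\alpha)\|^2$. By the Cauchy--Schwarz
inequality it is at most $1+\sum_\mu|\alpha_\mu|^2$. Rejection sampling from
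that envelope therefore takes $r+1$ trials on average. The envelope is a mixture
of distributions with uniform phases and gamma-distributed $|\alpha_\mu|^2$.

Drawing $S$ and $\bm\vartheta$ afresh for each sample gives an unbiased
estimator of the discretized $q_P$, with second moment at most one. By
Chebyshev's inequality, $O(\epsilon^{-2})$ samples suffice. This proves part
(a).

\subsection{Weak noise}

If $\delta>\epsilon/4$, part (b) follows from part (a) with accuracy
$\epsilon^2/4$. Suppose now that $\delta\le\epsilon/4$. The error generator has
diamond norm at most $2\delta/T$. The evolutions of the emitters and the
monitored field, with and without errors, are both channels. Applying Duhamel's
formula once and twice gives
\begin{align}\label{eq:duhamel}
\|\rho-\rho^{(0)}\|_1\le2\delta,\qquad
\|\rho-\rho^{(0)}-\rho^{(1)}\|_1\le2\delta^2 ,
\end{align}
where $\rho^{(0)}$ is the error-free final state and $\rho^{(1)}$ is its
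first-order correction.

By hypothesis, $\Pi^P$ annihilates the dilated error-free state. The
anticommutator terms in $\rho^{(1)}$ have this state on one side, so they do not
contribute to $q_P$, as observed in Ref.~\cite{karimi}. Hence
\begin{align}
\big|q_P-\delta\,\mathbb E_{j,t}\,q_P^{(j,t)}\big|\le2\delta^2
\le\epsilon\delta/2 .
\end{align}
Here $t$ is uniform in $[0,T]$, and $j$ is drawn with probability proportional
to $\gamma_j\|L_j\|^2$. The number $q_P^{(j,t)}$ is Eq.~\eqref{eq:q} for the
error-free protocol with the operator $L_j/\|L_j\|$ inserted at time $t$.

This insertion is one outcome of a two-outcome pulse. Record the outcome in an
extra qubit of the emitter, and include its projector in $O_a$. The estimator of
part (a), with fresh $j$ and $t$ for each sample, then gives
$\mathbb E_{j,t}\,q_P^{(j,t)}$ to within $\epsilon/2$ at a cost independent of
$\delta$. This proves part (b).

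Finally, $q_P\le1$ always, and $q_P\le\delta$ in case (b) by
Eq.~\eqref{eq:duhamel}. Estimate $p_A$ to within $\epsilon p_A^2/4$. Estimate
$q_P$ to within $\epsilon p_A/4$ in case (a), or $\epsilon\delta p_A/4$ in case
(b). The ratio then has the stated accuracy.

\subsection{Dependence on the success probability}\label{app:hard}

It is $\mathsf{NP}$-hard to decide whether an $M\times M$ matrix $\Xi$ with
entries in $\{-1,0,1,2,3\}$ has nonzero permanent. This follows from Valiant's
construction, in which the permanent is a power of $4$ times the number of
satisfying assignments of a given formula \cite{valiant}.

Take $M$ identical noiseless four-level emitters, with
$\sigma_a^u\propto\mathbb I$ and $\sigma_a^v\propto Z$. Choose
$D_j\propto\sigma_j^u+L\sum_a\Xi_{ja}\sigma_a^v$ with $L=6^MM!$, and with a
common prefactor small enough that $U^\dagger U\le\mathbb I$. Accept the pattern
$(1,\dots,1)$, and take the identity as the target gate. The conditional map has
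a single Kraus operator proportional to $\prod_jD_j$ \cite{karimi}. Each emitter
is lowered once, so
\begin{align}
\prod_jD_j\propto\sum_{S\subseteq\{1,\dots,M\}}L^{|S|}\per(\Xi_S)
\prod_{a\in S}Z_a ,
\end{align}
where $\Xi_S$ is the principal submatrix on $S$. The empty set has coefficient
one, so $p_A>0$.

If $\per\Xi=0$, then $\chi_{\bar Z,\bar Z}=0$. Otherwise, the squared
coefficient of $\bar Z$ is at least $L^{2M}$. The other squared coefficients sum
to at most $2^ML^{2M-2}(3^MM!)^2=2^{-M}L^{2M}$, so
$\chi_{\bar Z,\bar Z}\ge2/3$. An estimate to within $1/4$ distinguishes the two
cases.

\section{Error analysis of the cyclic gate}\label{app:ring}

\subsection{Success patterns}

All emitters start in $ee$. By Result~2, only isolated emitters and cycles
contribute. The interferometer is unitary, so
$W=U^\dagger\mathrm{diag}(\mathbf z)U-\mathbb I$. The term $-\mathbb I$ cancels
the emission jumps in $\mathcal L_a$, and every remaining jump is a click.

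In an accepted pattern, the click at beam splitter $a$ lowers the ket of emitter
$a$ or of emitter $a+1$. Each ket is lowered exactly once. Hence all kets are
lowered by $\sigma^u$, or all by $\sigma^v$. The same holds for the bras, which
leaves four terms. In the terms $(u,u)$ and $(v,v)$, all emitters are isolated.
The term $(u,v)$ is the cycle $1\to2\to\dots\to M\to1$, and $(v,u)$ is its
reverse.

The $eg$ and $ge$ blocks evolve by scalars, and the $gg$ block is idle. The spin
operators $\mathbb I$ and $Z$ in the jumps can therefore be moved to the end of
the evolution. Together with the optical amplitudes they give $2^{-M}Z_u$ for
$u$ and $\pm i\,2^{-M}Z_u\bar Z$ for $v$. Here $Z_u$ is a fixed product of $Z$
operators, and the sign is the product of the detector signs.

On a Pauli input $P$, the remaining factors are scalars. Isolated emitters give
$\nu_P$. Equations~\eqref{eq:pathinf} and \eqref{eq:cycleinf} reduce to
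Eqs.~\eqref{eq:scalar} and \eqref{eq:nuc}, so the cycle gives $c_P$. Reversing a
path conjugates every denominator, so the reverse cycle gives $c_P^*$. Thus
\begin{align}\label{eq:four}
\mathcal P_{\mathbf m}[P]=4^{-M}Z_u\Big[\nu_P(P+\bar ZP\bar Z)
\mp ic_PP\bar Z\pm ic_P^*\bar ZP\Big]Z_u .
\end{align}

The ideal gate is $Z_u\exp(\pm i\pi\bar Z/4)$. Conjugation by
$\exp(\pm i\pi\bar Z/4)$ fixes $P$ if it commutes with $\bar Z$, and sends it to
$\pm i\bar ZP$ otherwise. Undoing the ideal gate and dividing by
$2\cdot4^{-M}$, we obtain
\begin{align}
P\mapsto\begin{cases}\nu_PP\pm(\operatorname{Im}c_P)\,\bar ZP,&P\bar Z=\bar ZP,\\
(\operatorname{Re}c_P)\,P,&P\bar Z=-\bar ZP.\end{cases}
\end{align}
Half of the $2^M$ accepted patterns have each sign. Summing over them proves
Eq.~\eqref{eq:eP} and gives the success probability $2^{1-M}$. For $M=2$,
$f_{(1,2)}=f_{(2,1)}^*=\Gamma_1\Gamma_2/(\kappa_1+\kappa_2^*)$. Then $c_P$ is
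real and is given by Eq.~\eqref{eq:V}.

The error weights are $\chi_{Q,Q}=4^{-M}\sum_Ps(P,Q)e_P$. For two identical
emitters with $r_X=r_Y$, this reads
\begin{align}
16\chi_{II,II}&=1+2e_{IZ}+e_{ZZ}+4e_{XX}+4(e_{XI}+e_{XZ}),\nonumber\\
16\chi_{ZZ,ZZ}&=1+2e_{IZ}+e_{ZZ}+4e_{XX}-4(e_{XI}+e_{XZ}),\nonumber\\
16\chi_{IZ,IZ}&=1+2e_{IZ}+e_{ZZ}-4e_{XX},\qquad
16\chi_{XX,XX}=1-2e_{IZ}+e_{ZZ},\nonumber\\
16\chi_{IX,IX}&=1-e_{ZZ}+2(e_{XI}-e_{XZ}),\qquad
16\chi_{XZ,XZ}=1-e_{ZZ}-2(e_{XI}-e_{XZ}).\label{eq:inv}
\end{align}
Substituting Eq.~\eqref{eq:eP} gives Table~\ref{tab}.

\subsection{Failure patterns and spectral diffusion}

Let $M=2$. If both photons leave the first beam splitter, all spin operators in
the jumps are the identity. Adding the isolated and cyclic terms gives
\begin{align}
\mathcal P_{(2000)}[P]=\mathcal P_{(0200)}[P]=\tfrac1{16}(\nu_P+c_P)P,\qquad
\mathcal P_{(1100)}[P]=\tfrac18(\nu_P-c_P)P .
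\end{align}
The sum of the three is $\nu_PP/4$. The second beam splitter gives the same maps
followed by $ZZ$, which is corrected. With efficiency $\eta$, a failure
therefore multiplies $P$ by $\eta^2\nu_P/2$, and a success multiplies it by
$\eta^2e_P/2$. Summing the geometric series and normalizing gives
Eq.~\eqref{eq:total}.

For spectral diffusion, fix a realization of the $\xi_a(t)$ and use Result~1.
The frequencies enter only the $eg$ and $ge$ blocks, so $\nu_P$ is unchanged. In
the cycle, they contribute the phase $\exp[\mp i\int(\xi_1-\xi_2)\dd t]$
accumulated between the two clicks. By stationarity, its average depends only on
the time between the clicks, which gives Eq.~\eqref{eq:diffusion}. The summed
failure map does not depend on the realization. Equation~\eqref{eq:total}
therefore survives correlations between attempts.

\subsection{Optical dephasing}

For identical emitters with optical dephasing only, set $\gamma=1$. Then $f_w$
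depends only on the length $k$ of the arc, and Eq.~\eqref{eq:scalar} becomes
\begin{align}\label{eq:fk}
f_1=1,\qquad(k-1+x)f_k=\sum_{l=1}^{k-1}f_lf_{k-l}.
\end{align}
We also have $\nu_P=1$ and $c_P=f_M$. The only error is thus $\bar Z$, with
weight $(1-f_M)/2$. For $\beta>-1$, the Rayleigh sums
$s_k=\sum_ij_{\beta,i}^{-2k}$ satisfy $s_1=1/[4(\beta+1)]$ and
$(k+\beta)s_k=\sum_{l=1}^{k-1}s_ls_{k-l}$ \cite{kishore}. Taking $\beta=x-1$
gives $f_k=(4x)^ks_k$, which proves Eq.~\eqref{eq:bessel}.

For time-bin encoding, fold each emitter into two copies, one for each bin.
Consider the spin matrix element $\ket s\!\bra{s'}$. Copy $s$ has an excited ket
and copy $s'$ has an excited bra. Complete emission restores this matrix
element, so the contraction in Eq.~\eqref{eq:fold} is trivial. The four terms of
Eq.~\eqref{eq:four} are as before, but their graphs change.

In a direct term, an emitter with $s=s'$ is one isolated copy, of weight $1$. An
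emitter with $s\ne s'$ is a path of two copies, of weight $f_2=1/(1+x)$. In an
exchange term where exactly one emitter has $s\ne s'$, the graph is a path of
three copies, of weight $f_3=2/[(1+x)(2+x)]$. These are the only cases needed in
Eq.~\eqref{eq:eP}. They give $e_{IZ}=e_{ZZ}=1$, $e_{XX}=f_2^2$, and
$e_{XI}=e_{XZ}=f_3$. Equation~\eqref{eq:inv} then yields
Eq.~\eqref{eq:timebin}.

\subsection{Comparison with the perturbative series}\label{app:series}

Write $\chi_P$ for $\chi_{P,P}$. To second order, Table~\ref{tab} gives
\begin{align}
\chi_{IX}&\simeq\tfrac38x_1-\tfrac98x_1^2-\tfrac3{32}x_1x_2
-\underline{\tfrac18x_1x_3},\nonumber\\
\chi_{XZ}&\simeq\tfrac18x_1-\tfrac38x_1^2+\tfrac3{32}x_1x_2+\tfrac18x_1x_3,
\nonumber\\
\chi_{IZ}&\simeq\tfrac14x_2+\tfrac12x_1^2-\tfrac34x_1x_2-\tfrac3{16}x_2^2,
\qquad\chi_{XX}\simeq\tfrac14x_1^2,\nonumber\\
\chi_{ZZ}&\simeq\tfrac12x_3-\tfrac12x_3^2-\tfrac32x_1x_3-\tfrac38x_2x_3
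+\tfrac38x_1^2+\tfrac3{32}x_2^2 .
\end{align}
For the pattern $(2000)$, inserting $(\nu_P+c_P)/(1+V)$ into
Eq.~\eqref{eq:inv} gives
\begin{align}
\chi_{IX}&\simeq\tfrac38x_1-\tfrac{15}{16}x_1^2-\underline{\tfrac5{64}x_1x_2}
+\underline{\tfrac1{16}x_1x_3},\nonumber\\
\chi_{IZ}&\simeq\tfrac3{16}x_2+\tfrac5{16}x_1^2-\tfrac{15}{32}x_1x_2
-\tfrac{15}{128}x_2^2+\underline{\tfrac1{32}x_2x_3},\nonumber\\
\chi_{XX}&\simeq\tfrac3{16}x_1^2,\qquad\chi_{XZ}\simeq\tfrac3{32}x_1x_2,\qquad
\chi_{ZZ}\simeq\tfrac3{64}x_2^2 .
\end{align}
The four underlined terms are absent from the table of Ref.~\cite{karimi}, and
all the other terms agree with it. The first underlined term is also required by
the exact sum rule $\chi_{IX}+\chi_{XZ}=(1-\nu_Z^2)/8$ for a successful attempt,
whose right-hand side does not depend on $\gamma_3$.

\end{document}
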